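\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newcommand{\N}{\mathcal N(e)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short solution of Itzkowitz's problem on FSIN groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A05; Secondary 54E15}
\keywords{Itzkowitz problem, FSIN group, SIN group, neutral subset,
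  Roelcke discrete subset, well-ordering}

\begin{document}
\begin{abstract}
Functional balance of a topological group means that its left and right
uniformities have the same bounded uniformly continuous real functions.
Peng, Xie and Yang recently solved Itzkowitz's problem by showing that
the two uniformities are then equal. We give a short elementary proof of
their theorem. It uses no cardinal arithmetic and no division into cases,
and it rests on the fact that a well-ordered set has no nontrivial
automorphism.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a topological group, not necessarily Hausdorff, and let $\N$
be the family of \emph{symmetric open} neighbourhoods of its identity
$e$. Each $U\in\N$ determines the basic entourages
\[
 \{(x,y):y\in xU\}\qquad\text{and}\qquad\{(x,y):y\in Ux\}
\]
of the left and the right uniformity. When the two uniformities are
equal, $G$ is called \emph{balanced}, or \emph{SIN}; this happens exactly
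when the conjugation-invariant neighbourhoods of $e$ form a base at $e$.
One calls $G$ \emph{strongly functionally balanced}, or \emph{SFSIN},
when left uniform continuity implies right uniform continuity for all
functions $G\to\mathbb R$, and \emph{functionally balanced}, or
\emph{FSIN}, when it does so for the bounded ones. Clearly
\begin{equation}\label{eq:classes}
 [\mathrm{SIN}]\subseteq[\mathrm{SFSIN}]\subseteq[\mathrm{FSIN}].
\end{equation}
Whether these inclusions are equalities is known as Itzkowitz's problem.
Its history is surveyed by Bouziad and Troallic~\cite{BT07}.

For a long time only special cases were settled, among them locally
compact groups~\cite{Milnes90}, almost metrizable
groups~\cite{Protasov91}, locally connected groups~\cite{MNP97,BT04},
locally precompact groups~\cite{BT04} and groups of finite
exponent~\cite{BB10}. In 2026 Peng, Xie and Yang dealt first with
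$\omega$-narrow groups~\cite{PXY1} and then with all Hausdorff
groups~\cite{PXY2}. Theirs is the only earlier proof of the general case
known to us. It quotes the locally precompact case, proves that open
subgroups have open normal cores, counts orbits on power sets by means of
K\"onig's theorem, and compares distinguishing numbers with packing and
covering cardinals, which may be singular. None of these steps is needed
here.

Like that proof, ours uses functional balance only through the following
criterion. Call $A\subseteq G$ \emph{left neutral} if each $V\in\N$
admits some $U\in\N$ with $UA\subseteq AV$.

\begin{theorem}[Protasov--Saryev~\cite{PS88}]\label{thm:neutral}
A topological group is FSIN if and only if all its subsets are left
neutral.
\end{theorem}

We need only the direct implication, and we recall its proof. Let
$A\ne\varnothing$ and $V\in\N$. There is a continuous left-invariant
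pseudometric $d$ on $G$ with $\{g:d(e,g)<1\}\subseteq V$
\cite[Theorem~3.3.9]{AT08}. The bounded function
$f(x)=\min\{1,d(x,A)\}$ is left uniformly continuous, hence right
uniformly continuous. It vanishes on $A$, so $f<1$ on $UA$ for some
$U\in\N$. This gives $UA\subseteq AV$.

Our purpose is a new proof of the following result.

\begin{theorem}[Peng--Xie--Yang~\cite{PXY2}]\label{thm:main}
If a topological group is FSIN, then it is SIN.
\end{theorem}

We start, as in~\cite{PXY1,PXY2}, from the observation that left
translations by elements near $e$ permute a left uniformly discrete set
$C$, up to small errors on the right. One has to show that these
permutations are trivial. In~\cite{PXY2} this is achieved by colouring
the \emph{points} of $C$, and most of the work goes into finding enough
inequivalent subsets of a small neighbourhood to represent the colours.
We work with \emph{pairs} instead, and force the permutations to preserve
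a well-ordering of $C$. The well-ordering is recorded by a family of
subsets of $G$, one for each approximate value of $c^{-1}c'$ in the
Roelcke uniformity. When $C$ lies in a suitable neighbourhood of $e$, the
members of this family can be labelled by single points arbitrarily near
$e$, and the labels make the whole family neutral at once.

Section~\ref{sec:prelim} recalls, with proofs, two short lemmas of
Bouziad and Troallic. Section~\ref{sec:main} contains the labelling
argument and the proof of Theorem~\ref{thm:main}. From now on $G$ is an
FSIN group, so that all its subsets are left neutral. We work in ZFC.

\section{Definitions and preliminary results}\label{sec:prelim}

\begin{definition}
Let $W\in\N$. A set $A\subseteq G$ is
\begin{enumerate}
\item \emph{$W$-disjoint} if the sets $aW$, $a\in A$, are pairwise
disjoint;
\item \emph{$W$-separated} if $b\notin WaW$ for all distinct $a,b\in A$,
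and \emph{Roelcke discrete} if it is $W'$-separated for some $W'\in\N$;
\item \emph{thin} if each $V\in\N$ admits some $U\in\N$ with
$a^{-1}Ua\subseteq V$ for all $a\in A$.
\end{enumerate}
\end{definition}

Thin sets are called right thin in~\cite{BB10,PXY1}. By Zorn's lemma,
every $X\subseteq G$ has a maximal $W$-disjoint subset $C$ and a maximal
$W$-separated subset $T$. Since $W$ is symmetric, such sets satisfy
\begin{equation}\label{eq:nets}
 X\subseteq CW^2\qquad\text{and}\qquad X\subseteq WTW.
\end{equation}

The next two lemmas are due to Bouziad and Troallic;
see~\cite{BT04} and \cite[Lemmas~3.2 and~3.3]{BB10}.

\begin{lemma}\label{lem:thin}
Every Roelcke discrete subset of $G$ is thin.
\end{lemma}

\begin{proof}
Let $T$ be $W$-separated and let $V\in\N$. Since $T$ is left neutral,
there is $U\in\N$ with $U\subseteq W$ and $UT\subseteq T(V\cap W)$.
For $u\in U$ and $t\in T$, write $ut=sv$ with $s\in T$ and
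$v\in V\cap W$. Then $s=utv^{-1}\in WtW$, so $s=t$ and
$t^{-1}ut=v\in V$.
\end{proof}

\begin{lemma}\label{lem:local}
If some $X\in\N$ is thin, then $G$ is SIN.
\end{lemma}

\begin{proof}
Let $V\in\N$ with $V\subseteq X$. By~\eqref{eq:nets}, $G=VTV$ for some
$V$-separated set $T$. Lemma~\ref{lem:thin} gives $W\in\N$ with
$t^{-1}Wt\subseteq V$ for all $t\in T$, and the hypothesis gives
$U\in\N$ with $x^{-1}Ux\subseteq W$ for all $x\in X$. If $g=xtv$ with
$x,v\in V$ and $t\in T$, then
\[
 g^{-1}Ug\subseteq v^{-1}t^{-1}Wtv\subseteq V^3.
\]
So $V^3$ contains the invariant neighbourhood
$\bigcup_{g\in G}g^{-1}Ug$, and the sets $V^3$ form a base at $e$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with a standard device, passing to a neighbourhood on which a
monotone cardinal function takes its least value. The cardinals involved
may be finite or infinite.

\begin{lemma}\label{lem:minimal}
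There is $P\in\N$ with the following property: if $T\subseteq P$ is
Roelcke discrete, then every $Q\in\N$ contains a Roelcke discrete set of
cardinality $|T|$.
\end{lemma}

\begin{proof}
For $Q\in\N$, let $\rho(Q)$ be the least cardinal which is not the
cardinality of a Roelcke discrete subset of $Q$. Roelcke discreteness
passes to subsets, so $Q$ contains a Roelcke discrete set of cardinality
$\kappa$ exactly when $\kappa<\rho(Q)$. Take $P\in\N$ with $\rho(P)$
least possible. Then $|T|<\rho(P)\le\rho(Q)$ for all $T$ and $Q$ as in
the statement.
\end{proof}

The next lemma extends neutrality from one set to a family of sets. The
set $M$ in its proof is a variant of the marker sets
of~\cite[Lemma~3.4]{PXY2} and~\cite{PXY1}. Because our labels form a
Roelcke discrete set, one point suffices for each of them.

\begin{lemma}\label{lem:family}
Let $P$ be as in Lemma~\ref{lem:minimal}, let $T\subseteq P$ be Roelcke
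discrete, and let $(A_t)_{t\in T}$ be any family of subsets of $G$.
For every $V\in\N$ there is $U\in\N$ such that
\[
 UA_t\subseteq A_tV\qquad(t\in T).
\]
\end{lemma}

\begin{proof}
Take $Q\in\N$ with $Q^9\subseteq V$. By~\eqref{eq:nets}, there is a
$Q^2$-disjoint set $B$ with $G=BQ^4$. Put $B_t=B\cap A_tQ^4$; then
$A_t\subseteq B_tQ^4$. By Lemma~\ref{lem:minimal}, there are distinct
points $d_t\in Q$, $t\in T$, which form a $W$-separated set for some
$W\in\N$. Shrinking $W$, we may assume that $W\subseteq Q$. Put
\[
 M=\bigcup_{t\in T}B_td_t.
\]
Since $B$ and $M$ are left neutral, there is $U\in\N$ with
$UB\subseteq BW$ and $UM\subseteq MW$.

Let $u\in U$, $t\in T$ and $b\in B_t$. Write $ub=b'w$ and
$ubd_t=b''d_sw'$, where $b'\in B$, $s\in T$, $b''\in B_s$ and
$w,w'\in W$. Then
\[
 b'(wd_t)=b''(d_sw').
\]
Both bracketed factors lie in $Q^2$, and $B$ is $Q^2$-disjoint, so
$b'=b''$. Cancelling, we get $d_s\in Wd_tW$, whence $s=t$. Thus
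$b'\in B_t$. This proves $UB_t\subseteq B_tW$, and therefore
\[
 UA_t\subseteq UB_tQ^4\subseteq B_tQ^5\subseteq A_tQ^9\subseteq A_tV.
 \qedhere
\]
\end{proof}

We apply this lemma to a family which records a well-ordering.

\begin{maintheorem}
If a topological group is FSIN, then it is SIN.
\end{maintheorem}

\begin{proof}
Let $P$ be as in Lemma~\ref{lem:minimal}, and take $X\in\N$ with
$X^2\subseteq P$. By Lemma~\ref{lem:local}, it is enough to show that
$X$ is thin.

Fix $W\in\N$. By~\eqref{eq:nets}, there are a $W^3$-disjoint set
$C\subseteq X$ and a $W$-separated set $T\subseteq P$ such that
\[
 X\subseteq CW^6\qquad\text{and}\qquad P\subseteq WTW.
\]
Let $\le$ be a well-ordering of $C$. For $t\in T$, put
\[
 A_t=\{g\in G:\ g\in cW\text{ and }gt\in c'W
       \text{ for some }c\le c'\text{ in }C\}.
\]
Lemma~\ref{lem:thin} gives $V\in\N$ with $V\subseteq W$ and
$t^{-1}Vt\subseteq W$ for all $t\in T$. Lemma~\ref{lem:family} then
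gives $U\in\N$ with $UA_t\subseteq A_tV$ for all $t\in T$.

\smallskip
\noindent\textbf{Claim 1:} If $u\in U$ and $c\le c'$ in $C$, then there
are $b\le b'$ in $C$ with $uc\in bW^3$ and $uc'\in b'W^3$.

Since $c^{-1}c'\in X^2\subseteq WTW$, we can write $c'=cwtw'$ with
$t\in T$ and $w,w'\in W$. Then $cw\in cW$ and $cwt\in c'W$, so
$cw\in A_t$. Hence $ucw=av$ for some $a\in A_t$ and $v\in V$. By the
definition of $A_t$, there are $b\le b'$ in $C$ with $a\in bW$ and
$at\in b'W$. The claim follows, because
\[
 uc=avw^{-1}\in bW^3,\qquad
 uc'=avtw'=(at)(t^{-1}vt)w'\in b'W^3.
\]

\smallskip
\noindent\textbf{Claim 2:} $c^{-1}Uc\subseteq W^3$ for every $c\in C$.

Let $u\in U$. By Claim~1 with $c=c'$ and the $W^3$-disjointness of $C$,
each $c\in C$ determines a unique $\varphi_u(c)\in C$ with
$uc\in\varphi_u(c)W^3$. Claim~1 now says that $\varphi_u:C\to C$
preserves $\le$. The relations $uc\in bW^3$ and $u^{-1}b\in cW^3$ are
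equivalent, so $\varphi_{u^{-1}}$ is the inverse of $\varphi_u$. Thus
$\varphi_u$ is an automorphism of the well-ordered set $C$, and hence is
the identity. Indeed, if $c$ were the least point moved, then
$\varphi_u$ would map $\{b\in C:b\ge c\}$ onto itself and would
therefore fix its least element $c$. So $uc\in cW^3$ for all $c\in C$,
as claimed.

\smallskip
Finally, write any $x\in X$ as $x=cz$ with $c\in C$ and $z\in W^6$.
By Claim~2,
\[
 x^{-1}Ux\subseteq z^{-1}W^3z\subseteq W^{15}.
\]
The set $X$ was chosen before $W$, and the sets $W^{15}$, $W\in\N$, form
a base at $e$. Hence $X$ is thin, and $G$ is SIN.
\end{proof}

\begin{corollary}[\cite{PXY2}]
The three classes $[\mathrm{SIN}]$, $[\mathrm{SFSIN}]$ and
$[\mathrm{FSIN}]$ are equal.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with~\eqref{eq:classes}.
\end{proof}

\end{document}
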